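\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Zeros of Epstein zeta functions]
{Zeros of Epstein zeta functions of lattices with a short vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E45, 11M41}
\keywords{Epstein zeta function, critical line, zeros, theta series}

\begin{abstract}
Stark proved that the Epstein zeta function of a binary quadratic form with
a large parameter $k$ has all its non-real zeros up to height $2k$ on the
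critical line. We extend his theorem to formally self-dual lattices of every
rank $n\geq 2$ with an isolated shortest direction, and we replace $2k$ by a
higher power of $k$. For $n\geq 6$ we determine the optimal exponent, which is
$(n+2)/(n-2)$. For binary forms we reach the height $k^{2-\varepsilon}$.
For $n\geq 8$ we also give lattices for which almost all zeros are off the
critical line as soon as the optimal exponent is exceeded.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a lattice of covolume $1$ in $\R^n$, where $n\geq 2$, and let $L^*$
be its dual. The Epstein zeta function of $L$ and its completion are given for
$\Rep(s)>n/2$ by
\[
 \zeta(s,L)=\sum_{v\in L\setminus\{0\}}|v|^{-2s},\qquad
 Z(s,L)=\pi^{-s}\Gamma(s)\zeta(s,L).
\]
Our subject is the position of the zeros when $L$ contains a very short vector.

The function $Z(s,L)$ continues holomorphically to the plane, apart from simple
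poles at $0$ and $n/2$, and $Z(s,L)=Z(n/2-s,L^*)$. Its zeros are the
\emph{nontrivial} zeros of $\zeta(s,L)$. We call $L$ \emph{formally self-dual}
if $\zeta(s,L)=\zeta(s,L^*)$. In this case the nontrivial zeros are symmetric
about the critical line $\Rep(s)=n/4$. Every lattice isometric to its dual has
this property. This includes all planar lattices of covolume $1$ and, more
generally, all symplectic lattices.

The analogue of the Riemann hypothesis is false in general. Davenport and
Heilbronn \cite{DH} found binary forms with zeros in $\Rep(s)>1$. For a sum of
$n\geq 12$ squares, Siegel \cite{Si} showed that only $O(T)$ zeros up to height
$T$ are on the critical line. See \cite{Ste} for the distribution of zeros for a
general fixed lattice.

Stark \cite{St} proved a result in the opposite direction; see also the earlier
work of Deuring \cite{De}. Let $\lambda_1\leq\dots\leq\lambda_n$ be the
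successive minima of $L$ and put
\[
 k:=\lambda_1^{-2}.
\]
For a reduced form $ax^2+bxy+cy^2$ of discriminant $d$ we have
$k=\sqrt{|d|}/(2a)$. Stark's theorem says that if $n=2$ and $k$ is large, then
the nontrivial zeros with $|\Imp(s)|\leq 2k$ are simple and, except for two real
ones, lie on the critical line. This raises two questions:
\begin{itemize}
 \item Is there such a theorem in rank $n\geq 3$?
 \item Up to what height does it hold?
\end{itemize}
We know of no earlier answer to either. We answer the first for every $n$, and
we find the exact exponent of $k$ in the second for every $n\geq 6$. Put
\[
 a_2=a_4=a_5=2,\qquad a_3=\frac53,\qquad a_n=\frac{n+2}{n-2}\quad(n\geq 6).
\]

\begin{Theorem}\label{Thm1}
Let $n\geq 2$ and $\varepsilon>0$. Let $L\subset\R^n$ be a formally self-dual
lattice of covolume $1$ such that $k$ is sufficiently large in terms of $n$ and
$\varepsilon$, and
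\begin{equation}\label{eq:gap}
 \lambda_2\geq(\log k)^3\lambda_1.
\end{equation}
Then all nontrivial zeros of $\zeta(s,L)$ with
$|\Imp(s)|\leq k^{a_n-\varepsilon}$ are simple. One of them lies in $(0,n/4)$,
one lies in $(n/4,n/2)$, and all the others lie on $\Rep(s)=n/4$.
\end{Theorem}

\begin{Remark}
For $n=2$ and $n=3$ the condition (\ref{eq:gap}) is automatic, since
$\lambda_2\asymp k^{1/2}$ and $\lambda_2\asymp 1$ respectively. The existence of
real zeros for large $k$ is known: see \cite{BG} for $n=2$ and \cite{Te} in
general. For $n=2$, the zeros of truncations of the Fourier expansion of
$Z(s,L)$ have been studied in \cite{Ki} and \cite{LS}.
\end{Remark}

Let $N(T,L)$ be the number of nontrivial zeros with $0<\Imp(s)\leq T$, and let
$N_0(T,L)$ be the number of those on the critical line. Both are counted with
multiplicity. The proof of Theorem \ref{Thm1} also gives

\begin{Theorem}\label{Thm2}
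Under the assumptions of Theorem \ref{Thm1}, for
$2\leq T\leq k^{a_n-\varepsilon}$ we have
\[
 N_0(T,L)=N(T,L)=\frac{T}{\pi}\log\frac{kT}{\pi e}
 +\frac1\pi\arg\zeta\left(\frac n2+2iT\right)+O(1).
\]
Here $\zeta(s)$ is the Riemann zeta function, and the implied constant depends
only on $n$.
\end{Theorem}

Next we consider how far Theorem \ref{Thm1} can be extended. For $n\geq 3$ and a
positive integer $k$ we take the orthogonal sum
\[
 L_k:=k^{-1/2}\Z\oplus\Z^{n-2}\oplus k^{1/2}\Z.
\]
It is isometric to its dual, and it satisfies (\ref{eq:gap}) when $k$ is large.

\begin{Theorem}\label{Thm3}
Let $n\geq 3$ and $\varepsilon>0$. For every sufficiently large odd $k$, the
function $\zeta(s,L_k)$ has a zero with $\Rep(s)>n/4$ and
$0<\Imp(s)\leq k^{\frac{n+2}{n-2}+\varepsilon}$. In particular, the exponent
$a_n$ in Theorem \ref{Thm1} is best possible for every $n\geq 6$.
\end{Theorem}

\begin{Remark}
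We do not determine the optimal exponent for $n\leq 5$. Our results place it in
$[2,\infty]$, $[5/3,5]$, $[2,3]$ and $[2,7/3]$ for $n=2,3,4,5$ respectively.
\end{Remark}

When $n\geq 8$ the change is abrupt. Below the optimal exponent every non-real
zero of $\zeta(s,L_k)$ is on the critical line, and above it almost none is.

\begin{Theorem}\label{Thm4}
Let $n\geq 8$ and $\varepsilon>0$. For every sufficiently large odd $k$ and every
$T\geq k^{a_n+\varepsilon}$ we have
\[
 N_0(2T,L_k)-N_0(T,L_k)\ll T,\qquad N(2T,L_k)-N(T,L_k)\gg T\log T,
\]
where the implied constants depend only on $n$ and $\varepsilon$.
\end{Theorem}

\begin{Remark}
The main work lies in bounding, on the critical line, the contribution of the
vectors which are not multiples of the shortest one. For a fixed lattice of rank
$n\geq 4$, Blomer \cite{Bl} obtained
$\zeta(n/4+it,L)\ll(1+|t|)^{(n-2)/4+\varepsilon}$ from G\"otze's method \cite{Go}
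for mean values of theta series. We use the same method. What is new in our bound
is its uniformity in $L$ and an additional factor $k^{-1/2}$ for $n\geq 6$,
which leads to the sharp exponent.
\end{Remark}

In \S 2 we prove this bound. In \S 3 we deduce Theorems \ref{Thm1} and
\ref{Thm2}. Theorems \ref{Thm3} and \ref{Thm4} are proved in \S 4.

\subsection*{Notation}
From now on $L$ satisfies the assumptions of Theorem \ref{Thm1}, $v_1$ is a
shortest nonzero vector of $L$, and $Z(s)=Z(s,L)$. We may and do assume that
$\varepsilon$ is small in terms of $n$. Implied constants may depend on $n$,
$\varepsilon$ and auxiliary fixed parameters, but not on $L$. We write
$s=\sigma+it$, $\tau=|t|+2$, $e(x)=e^{2\pi ix}$ and
$\gamma(s)=\pi^{-s}\Gamma(s)$. For $\Rep(z)>0$ we put
\[
 \theta(z)=\sum_{a\in\Z}e^{-\pi a^2z},\qquad
 \Theta(z)=\sum_{v\in L}e^{-\pi|v|^2z}.
\]
Since $L$ is formally self-dual, $\Theta(z)=z^{-n/2}\Theta(1/z)$ and
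\begin{equation}\label{eq:Riemann}
 Z(s)=\int_1^\infty(\Theta(x)-1)(x^s+x^{n/2-s})\frac{dx}{x}
 +\frac{1}{s-n/2}-\frac1s.
\end{equation}

For a lattice $M$ of rank $m$, let $\lambda_j(M)$ be its successive minima and
let $\nu(r,M)=\#\{v\in M:|v|\leq r\}$. We use the standard estimates
\begin{equation}\label{eq:count}
 \nu(r,M)\asymp\prod_{j=1}^m\max\left\{1,\frac{r}{\lambda_j(M)}\right\}
 \asymp\sum_{v\in M}e^{-\pi|v|^2/r^2},
\end{equation}
whose constants depend only on $m$. For the upper bound in the first relation see
\cite{He}. The lower bound is elementary, and the second relation follows from
the first by dyadic summation. In particular,
\begin{equation}\label{eq:count2}
 \nu(r,L)\asymp r^n\nu(1/r,L),\qquad \nu(r,L)\ll(r^2+k)^{n/2}.
\end{equation}

\section{Values of $\zeta(s,L)$ on the critical line}
The multiples of $v_1$ contribute
\[
 f(s):=2k^s\gamma(s)\zeta(2s)
\]
to $Z(s)$. We put
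\[
 R(s):=Z(s)-f(s)-f(n/2-s),\qquad
 \Delta:=\begin{cases}(\log k)^{-2}&\text{if $n=2$,}\\
 (\log k)^{-1/2}&\text{if $n\geq 3$.}\end{cases}
\]
The aim of this section is the following estimate.

\begin{Proposition}\label{Prop:R}
For $s=n/4+it$ with $|t|\leq k^{a_n-\varepsilon}$ we have
$R(s)\ll\Delta|\gamma(s)k^s|$.
\end{Proposition}

We begin with two lemmas on theta series. They are versions of G\"otze's
estimates \cite{Go}. We include the proofs because we need them for degenerate
lattices. For a lattice $M\subset\R^m$ of covolume $1$, $Y>0$ and $\alpha\in\R$,
consider the lattice
\[
 \Omega=\{(Y^{-1/2}h,\;Y^{1/2}(\alpha h-l)):h\in M,\ l\in M^*\}\subset\R^{2m},
\]
and put $\mu=\mu(M;Y,\alpha):=\min\{1,\lambda_1(\Omega)\}$.

\begin{Lemma}\label{Lem:Weyl}
For $z=Y^{-1}+i\alpha$ and all $p,b\in\R^m$ we have
\[
 \sum_{v\in M}e^{-\pi z|v+p|^2}e(\ip bv)\ll Y^{m/4}\mu^{-m/2}.
\]
\end{Lemma}

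\begin{proof}
We expand the squared modulus as a sum over pairs $(v+h,v)$ and put $x=v+p+h/2$.
We have
\[
 z|x+h/2|^2+\overline z|x-h/2|^2
 =\frac{2|x|^2}{Y}+\frac{|h|^2}{2Y}+2i\alpha\ip xh.
\]
Poisson summation in $v$ therefore bounds the squared modulus by
\[
 (Y/2)^{m/2}\sum_{u\in\Omega}e^{-\pi|u|^2/2}.
\]
On the vectors of $\Omega$ attached to $(h,l)$ and $(h',l')$, the standard
symplectic form takes the integer value $\ip{h'}{l}-\ip{h}{l'}$. Hence the
vectors of $\Omega$ of length less than $1$ span an isotropic subspace, so that
$\lambda_{m+1}(\Omega)\geq 1$. By (\ref{eq:count}) the last sum is $O(\mu^{-m})$.
\end{proof}

\begin{Lemma}\label{Lem:measure}
Suppose that $Y\geq\lambda_1(M^*)^{-2}$, $A^2Y\geq\lambda_1(M)^{-2}$ and
$AY\geq 2$. Then $\mu\gg(AY)^{-1/2}$ for $A\leq\alpha\leq 2A$, and for every
$\eta>0$ we have
\[
 \operatorname{meas}\{\alpha\in[A,2A]:\mu\leq\eta\}\ll A\eta^2.
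\]
Consequently $\int_A^{2A}\mu^{-2}d\alpha\ll A\log(AY)$.
\end{Lemma}

\begin{proof}
We may assume $\eta\leq 1/10$. If $\mu\leq\eta$, there is a pair
$(h,l)\neq(0,0)$ with
\begin{equation}\label{eq:short}
 |h|\leq\eta Y^{1/2},\qquad|\alpha h-l|\leq\eta Y^{-1/2}.
\end{equation}
The first assumption excludes $h=0$, and then the second gives
$\alpha|h|\geq Y^{-1/2}$. Hence
$\bigl|\alpha|h|^2-\ip hl\bigr|\leq\eta\alpha|h|^2$, and the integer $\ip hl$ is
positive. It follows that
\begin{equation}\label{eq:hlower}
 3A|h|^2\geq 1.
\end{equation}
Together with (\ref{eq:short}) this gives $\eta\geq(3AY)^{-1/2}$, which proves
the lower bound for $\mu$.

Cover $\R^m$ by $O(1)$ cones, in each of which any two vectors make an angle at
most $\pi/3$. Fix a cone and a number $H\in 2^{\Z}$. Let $\mathcal A$ be the set
of $\alpha\in[A,2A]$ for which (\ref{eq:short}) has a solution with $h$ in this
cone and $H<|h|\leq 2H$. If $\mathcal A$ is nonempty, then $H\leq\eta Y^{1/2}$,
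and $AH^2\geq 1/12$ by (\ref{eq:hlower}). Take $\alpha,\alpha'\in\mathcal A$ with
solutions $(h,l)$ and $(h',l')$. Then
\[
 \bigl|\ip{h}{l'}-\ip{h'}{l}-(\alpha'-\alpha)\ip{h}{h'}\bigr|
 \leq 4H\eta Y^{-1/2}<\tfrac12.
\]
If $|\alpha-\alpha'|\leq 1/(8H^2)$, the integer $\ip{h}{l'}-\ip{h'}{l}$ must
vanish. Since $\ip{h}{h'}\geq H^2/2$, we then have
$|\alpha-\alpha'|\leq 8\eta/(HY^{1/2})$.

The interval $[A,2A]$ is covered by $O(AH^2)$ intervals of length $1/(8H^2)$.
Hence $\mathcal A$ has measure $O(AH\eta Y^{-1/2})$. Summing over the cones and
over $H\leq\eta Y^{1/2}$ gives the measure estimate. The last assertion follows
by dividing the range of $\mu$ dyadically.
\end{proof}

The next lemma uses the short vectors of both $L$ and $L^*$.

\begin{Lemma}\label{Lem:mean}
Let $n\geq 4$, $A>0$, $Y\geq 2k$ and $A^2Y\geq 2k$. Put $P=AY$. Then
\[
 \frac1A\int_A^{2A}|\Theta(Y^{-1}+i\alpha)|d\alpha\ll Y^{n/4}\log P\times
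 \begin{cases}
 (P/k)^{n/4-1}&\text{if $n=4,5$,}\\
 P^{n/4-1}k^{-1/2}&\text{if $n\geq 6$.}
 \end{cases}
\]
\end{Lemma}

\begin{proof}
Note that $P\geq 2k$. Let $v_1^*$ be a shortest nonzero vector of $L^*$. By
formal self-duality it has length $k^{-1/2}$, so the integer $\ip{v_1}{v_1^*}$
vanishes. Choose orthonormal coordinates such that $v_1=k^{-1/2}e_1$ and
$v_1^*=k^{-1/2}e_n$. Let $L'=L\cap e_n^\perp$, and let $M$ be the projection of
$L'$ to the span of $e_2,\dots,e_{n-1}$. Since $v_1$ and $v_1^*$ are primitive,
$L'$ has covolume $k^{-1/2}$ and $M$ has covolume $1$. Moreover, for suitable
$p,b\in\R^{n-2}$ and $\beta\in\R$, the vectors of $L$ are
\begin{equation}\label{eq:coords}
 \bigl(k^{-1/2}(a+\ip bu+\beta c),\ u+cp,\ k^{1/2}c\bigr)
 \qquad(a,c\in\Z,\ u\in M).
\end{equation}

For each $u\in M$ there is $x$ with $|x|\leq\frac12k^{-1/2}$ and $u+xe_1\in L$.
Likewise, for each $l\in M^*$ there is such an $x$ with $l+xe_n\in L^*$. Hence
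$\lambda_1(M)^2$ and $\lambda_1(M^*)^2$ are at least $3/(4k)$. Thus Lemma
\ref{Lem:measure} applies both to $\mu_L=\mu(L;Y,\alpha)$ and to
$\mu_M=\mu(M;Y,\alpha)$.

Let $z=Y^{-1}+i\alpha$. In the sum over the vectors (\ref{eq:coords}) we use
\[
 \sum_{a\in\Z}e^{-\pi z(a+x)^2/k}=(k/z)^{1/2}\sum_{j\in\Z}e^{-\pi kj^2/z}e(jx).
\]
Here $|z|\asymp A$ and $\Rep(1/z)\asymp(A^2Y)^{-1}$. We estimate the sum over $u$
by Lemma \ref{Lem:Weyl}, and the sums over $j$ and $c$ trivially. This gives
\begin{equation}\label{eq:ThetaM}
\begin{aligned}
 \Theta(z)&\ll\left(\frac kA\right)^{1/2}\left(\frac{A^2Y}{k}\right)^{1/2}
 \left(\frac Yk\right)^{1/2}Y^{(n-2)/4}\mu_M^{-(n-2)/2}\\
 &=Y^{n/4}(P/k)^{1/2}\mu_M^{-(n-2)/2}.
\end{aligned}
\end{equation}
Lemma \ref{Lem:Weyl} applied to $L$ itself gives
\begin{equation}\label{eq:ThetaL}
 \Theta(z)\ll Y^{n/4}\mu_L^{-n/2}.
\end{equation}

For $n\geq 6$ we use (\ref{eq:ThetaM}) and
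$\mu_M^{-(n-2)/2}\ll P^{(n-6)/4}\mu_M^{-2}$. For $n=4$ we use (\ref{eq:ThetaL}).
For $n=5$ we take the geometric mean of the two bounds and use
$\mu_L^{-5/4}\mu_M^{-3/4}\leq\mu_L^{-2}+\mu_M^{-2}$. In each case Lemma
\ref{Lem:measure} finishes the proof.
\end{proof}

We now pass to exponential sums. Put
\[
 E_n(t):=\begin{cases}
 t^{n/4}k^{-1/2}+t^{n/4-1/3}&\text{if $n=2,3$,}\\
 t^{1/2}(t/k)^{n/4-1}&\text{if $n=4,5$,}\\
 t^{(n-2)/4}k^{-1/2}&\text{if $n\geq 6$.}
 \end{cases}
\]
The definition of $a_n$ ensures that
\begin{equation}\label{eq:En}
 E_n(t)\ll k^{n/4-\varepsilon/2}\qquad(0\leq t\leq k^{a_n-\varepsilon}).
\end{equation}

\begin{Lemma}\label{Lem:block}
Fix $\delta\in(0,1/10)$. Let $g$ be a smooth function supported in $[1,4]$ with
$g^{(j)}\ll_j 1$ for all $j\geq 0$. If $k^{1-\delta}\leq X\leq tk^{\delta}$ and
$t\leq k^2$, then
\[
 S:=\sum_{v\in L\setminus\Z v_1}g(|v|^2/X)|v|^{-2it}\ll k^{C\delta}X^{n/4}E_n(t),
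\]
where $C$ depends only on $n$.
\end{Lemma}

\begin{proof}
Note that $t\geq k^{1-2\delta}$.

Suppose first that $n\geq 4$. We may include the multiples of $v_1$ in $S$, since
they contribute $O((Xk)^{1/2})$, which is admissible. Put $Y=Xk^{4\delta}$ and
\[
 \Phi(\beta)=\frac12\int_1^4g(x)e^{\pi xX/Y}x^{-it}e^{\pi i\beta x}dx.
\]
By Fourier inversion the completed sum equals
\[
 X^{-it}\int_{-\infty}^{\infty}\Phi(\beta)\,\Theta(Y^{-1}+i\beta/X)\,d\beta.
\]
For $\beta\notin[t/32,t]$, repeated integration by parts gives
$\Phi(\beta)\ll_B(t+|\beta|)^{-B}$ for every $B$. Since
$\Theta(1/Y)\ll Y^{n/2}$, these $\beta$ contribute $O(1)$.

For $\beta\in[t/32,t]$ the second derivative test gives
$\Phi(\beta)\ll t^{-1/2}$. We apply Lemma \ref{Lem:mean} with $A=2^{-j}t/X$ for
$1\leq j\leq 5$. Its assumptions hold because $Y\geq k^{1+3\delta}$ and
$A^2Y\gg tk^{3\delta}\geq k^{1+\delta}$. Since $AY\leq tk^{4\delta}$, the
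required bound follows.

Next suppose that $n\in\{2,3\}$, and put $Q=(Xk)^{1/2}$. A coset of $\Z v_1$
which contributes to $S$ contains $\gg Q$ vectors of length at most $3X^{1/2}$.
By (\ref{eq:count2}) there are $O(k^{n\delta/2}X^{n/2}/Q)$ such cosets. Up to a
factor of modulus $1$, each contributes
\[
 \sum_{a\in\Z}g(x_a^2+\rho^2)e^{-it\log(x_a^2+\rho^2)},
 \qquad x_a=\frac{a+\beta}{Q},
\]
for some $\beta\in\R$ and $\rho\in[0,2]$. Where $1\leq x^2+\rho^2\leq 4$ we have
\[
 \left|\frac{d^2}{dx^2}\log(x^2+\rho^2)\right|
 =\frac{2|\rho^2-x^2|}{(x^2+\rho^2)^2}\asymp\bigl||x|-\rho\bigr|.
\]
By van der Corput's estimate \cite[Theorem 5.9]{Ti} and partial summation, the
terms with $\eta<\bigl||x_a|-\rho\bigr|\leq 2\eta$ contribute
\[
 O\bigl(\eta^{3/2}t^{1/2}+Q(t\eta)^{-1/2}+1\bigr).
\]
We sum this over dyadic $\eta\in[t^{-1/3},2]$ and estimate the remaining terms
trivially. Each coset then contributes $O(t^{1/2}+Qt^{-1/3})$. Therefore
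\[
 X^{-n/4}S\ll k^{n\delta/2}
 \bigl(X^{(n-2)/4}t^{1/2}k^{-1/2}+X^{n/4}t^{-1/3}\bigr),
\]
and the result follows from $X\leq tk^\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:R}]
By symmetry and continuity we may assume $t>0$. Put
\[
 I(s)=\frac{1}{2\pi i}\int_{\Rep(w)=n}Z(s+w)e^{w^2}\frac{dw}{w}.
\]
We move the line to $\Rep(w)=-n$ and use the functional equation together with
$n/2-s=\overline s$. This gives
\begin{equation}\label{eq:AFE}
 Z(s)=2\Rep I(s)+O(e^{-t^2}),
\end{equation}
where the error term comes from the two poles of $Z$. By Stirling's formula,
\begin{equation}\label{eq:Stirling}
 \gamma(s+w)/\gamma(s)\ll_B\tau^{\Rep(w)}e^{2|\Imp(w)|}
 \qquad(-1/8\leq\Rep(w)\leq B).
\end{equation}

In the part of $I(s)$ coming from $f(s+w)$ we move the line to $\Rep(w)=-1/8$.
The pole at $w=0$ gives $f(s)$. If $n=2$ there is also a pole at $w=-it$. Its
residue $ik^{1/2}e^{-t^2}/t$ is purely imaginary and does not affect
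(\ref{eq:AFE}). On the new line $\zeta(2s+2w)$ is bounded if $n\geq 3$, and for
$n=2$ we use the convexity bound $\zeta(3/4+iy)\ll(|y|+2)^{1/7}$. As
$\tau\ll k^2$, the shifted integral is $O(k^{-1/12}|\gamma(s)k^s|)$. Thus
\begin{equation}\label{eq:R1}
 \frac{R(s)}{\gamma(s)}\ll
 \Bigl|\sum_{v\in L\setminus\Z v_1}V(|v|^2)|v|^{-2s}\Bigr|+k^{n/4-1/12},
\end{equation}
where
\[
 V(u)=\frac{1}{2\pi i}\int_{\Rep(w)=n}
 \frac{\gamma(s+w)}{\gamma(s)}u^{-w}e^{w^2}\frac{dw}{w}.
\]
Moving this line to $\Rep(w)=-1/8$ or to $\Rep(w)=B$ and using
(\ref{eq:Stirling}), we find that $u^jV^{(j)}(u)\ll_{j,B}(1+u/\tau)^{-B}$.

Fix $\delta\in(0,1/10)$ with $C\delta\leq\varepsilon/4$. We insert into
(\ref{eq:R1}) a smooth partition of unity $1=\sum_XW(|v|^2/X)$, where
$X\in2^{\Z}$ and $W\geq 0$ is supported in $[1,4]$. Consider first the terms with
$X\geq k^{1-\delta}$. Those with $X>tk^\delta$ contribute $O(1)$, by the decay of
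$V$ and (\ref{eq:count2}). To the others we apply Lemma \ref{Lem:block} with
$g(x)=W(x)V(Xx)x^{-n/4}$. By (\ref{eq:En}) they contribute
$O(k^{n/4-\varepsilon/4}\log k)$.

The terms with $X<k^{1-\delta}$ involve only vectors with
$\lambda_2\leq|v|\leq r_0:=2k^{(1-\delta)/2}$. If $n=2$ there are none, because
$\lambda_2\geq k^{1/2}$. Let $n\geq 3$ and put
\[
 F(r)=r^{-n/2}\prod_{j=1}^n\max\{1,r/\lambda_j\},\qquad
 r_1=\min\{\lambda_2,1/r_0\}.
\]
The function $\log F(r)$ is convex in $\log r$, and $F(r)\asymp F(1/r)$ by
(\ref{eq:count2}). Since $\lambda_1\leq r_1\leq\lambda_2$, for
$r_1\leq r\leq 1/r_1$ we obtain
\[
 r^{-n/2}\nu(r,L)\ll F(r_1)=k^{n/4}(r_1/\lambda_1)^{1-n/2}
 \ll k^{n/4}(\log k)^{-3/2},
\]
where (\ref{eq:gap}) was used in the last step. Summing over the $O(\log k)$
dyadic ranges of $|v|$ gives $O(\Delta k^{n/4})$, as required.
\end{proof}

\section{Zeros of $\zeta(s,L)$ on the critical line}
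Here we prove Theorems \ref{Thm1} and \ref{Thm2}. As in \cite{St}, we compare the
sign changes of $Z(s)$ with the total number of zeros.

We first record two bounds off the critical line. For $r\geq\lambda_2$,
(\ref{eq:count}) gives $\nu(r,L)\ll(\lambda_2/\lambda_1)(r/\lambda_2)^n$. Hence
\[
 \sum_{v\in L\setminus\Z v_1}|v|^{-2n}\ll k^n(\lambda_2/\lambda_1)^{1-2n},
\]
and so
\begin{equation}\label{eq:right}
 \zeta(s,L)=2k^s\bigl(\zeta(2s)+O((\log k)^{-9})\bigr)\qquad(\sigma\geq n).
\end{equation}
In particular, all nontrivial zeros lie in $-n/2<\sigma<n$. The functional
equation and the Phragm\'en--Lindel\"of principle, applied to
$(s-n/2)\zeta(s,L)$, give
\begin{equation}\label{eq:poly}
 \zeta(s,L)\ll k^n\tau^{3n/2}\qquad(-n/2\leq\sigma\leq n,\ |t|\geq 1).
\end{equation}

The function $f(s)$ has no zeros in $\sigma\geq n/4$, and it has no poles there
except $s=1/2$ when $n=2$. We take the branch of $\arg f(s)$ in this half-plane
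which vanishes for large real $s$, and we put $\varphi(t)=\arg f(n/4+it)$ for
$t>0$. Then $\varphi(0+)=0$ if $n\geq 3$, and $\varphi(0+)=-\pi/2$ if $n=2$. We
also put $q(s)=f(n/2-s)/f(s)$.

\begin{Lemma}\label{Lem:main}
The following assertions hold.
\begin{enumerate}
 \item $\varphi'(t)\geq\log k-6$ for $t>0$.
 \item $|q(n/4+x+it)|\leq k^{-x}$ for $x\geq 0$ and $t\geq 1$.
 \item If $1\leq T\leq k^2$ and $\varphi(T)\in\pi\Z$, then
 $1+\Rep q(\sigma+iT)\geq c_1$ for $\sigma\geq n/4$, where $c_1>0$ depends only
 on $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $f(s)=k^s\xi(2s)/(s(2s-1))$, where
\[
 \xi(w)=w(w-1)\pi^{-w/2}\Gamma(w/2)\zeta(w)=\prod_\rho(1-w/\rho)
\]
and conjugate zeros are taken together. Since $\Rep(\rho)<1$, we have
$\Rep(\xi'/\xi)(w)>0$ for $\Rep(w)\geq 1$. Hence for $s=n/4+it$
\[
 \varphi'(t)=\Rep\frac{f'}{f}(s)
 \geq\log k-\Rep\frac1s-\Rep\frac{1}{s-1/2}\geq\log k-6.
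\]

For (2) we compare the factors of the product, as in \cite{LS}. Let $s=n/4+x+it$.
The points $2s$ and $n-2\overline s$ are mirror images in the line
$\Rep(w)=n/2$, and every $\rho$ lies to the left of this line. Thus
$|\xi(n-2s)|=|\xi(n-2\overline s)|\leq|\xi(2s)|$. It follows that
\[
 |q(s)|\leq k^{-2x}\left|\frac{s(2s-1)}{(n/2-s)(n-2s-1)}\right|
 \leq k^{-2x}(1+nx)\leq k^{-x}.
\]

In the situation of (3) we have $q(n/4+iT)=1$. Stirling's formula and the bound
for $\zeta'/\zeta$ in the classical zero-free region \cite[Theorem 6.7]{MV} give
$(q'/q)(n/4+x+iT)\ll\log k$ for $0\leq x\leq c/\log k$, if $c>0$ is small. After
decreasing $c$ we have $\Rep q\geq 0$ on this segment. For $x\geq c/\log k$,
assertion (2) gives $|q|\leq e^{-c}$. So we may take $c_1=1-e^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Define $t_0<t_1<\cdots$ by $\varphi(t_j)=j\pi$, with $t_0=0$ if $n\geq 3$. By
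Lemma \ref{Lem:main} (1) there is $J$ such that $T:=t_J$ lies in
$(k^{a_n-\varepsilon},k^{a_n-\varepsilon}+1]$. Note that $T\geq k$. Below we use
Proposition \ref{Prop:R} with $\varepsilon/2$ in place of $\varepsilon$.

Consider the function $R(s)e^{(s-iT)^2}/(\gamma(s)k^s)$ on the rectangle
$n/4\leq\sigma\leq n$, $T/2\leq t\leq 3T/2$. It is $O(\Delta)$ on the left side
by Proposition \ref{Prop:R}, and on the right side by (\ref{eq:right}) and Lemma
\ref{Lem:main} (2). On the horizontal sides it is $O(k^{O(1)}e^{-T^2/4})$, by
(\ref{eq:poly}) and the same lemma. The maximum principle gives
$R(s)\ll\Delta|\gamma(s)k^s|$ on the segment $[n/4+iT,n+iT]$.

For $\sigma\geq n/4$ and $|t|\leq T$ we have $1/\zeta(2s)\ll 1$ if $n\geq 3$, and
$1/\zeta(2s)\ll\log k$ if $n=2$, by \cite[Theorem 6.7]{MV}. Therefore
\begin{equation}\label{eq:Rf}
 R(s)/f(s)\ll(\log k)^{-1/2}
\end{equation}
on this segment, and also on the critical line for $0\leq t\leq T$.

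We now exhibit $2J+2$ zeros. The function $Z(s)$ is real on the critical line.
By (\ref{eq:Rf}) it has the sign $(-1)^j$ at $n/4+it_j$ for $0\leq j\leq J$. This
gives $J$ distinct zeros on the line with $0<t<T$, together with their
conjugates. Furthermore $Z(n/4)>0$. For $n\geq 3$ this is the case $j=0$. For
$n=2$ it follows from Proposition \ref{Prop:R} and
\[
 \lim_{s\to1/2}(f(s)+f(1-s))=2k^{1/2}(\log k+O(1)).
\]
By (\ref{eq:Riemann}), $Z(\sigma)\to-\infty$ as $\sigma\uparrow n/2$. So there is
a zero in $(n/4,n/2)$, and by symmetry there is one in $(0,n/4)$.

Finally we count the zeros in the rectangle with vertices $n\pm iT$ and
$-n/2\pm iT$. Let $\mathcal C$ be the broken line from $n$ through $n+iT$ to
$n/4+iT$. On its vertical part $\Rep(Z/f)>0$ by (\ref{eq:right}). On its
horizontal part the same holds by Lemma \ref{Lem:main} (3) and (\ref{eq:Rf}),
because $Z/f=1+q+R/f$. At both ends of $\mathcal C$ the quotient $Z/f$ is real.
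Hence $\arg Z$ and $\arg f$ have the same variation along $\mathcal C$, namely
$J\pi$.

By the two symmetries of $Z$, the variation of $\arg Z$ around the rectangle is
$4J\pi$. The rectangle contains two simple poles, so it contains exactly $2J+2$
zeros counted with multiplicity. Thus the zeros found above are simple and there
are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The preceding proof shows that there is exactly one zero with ordinate in
$(t_j,t_{j+1})$ for each $j<J$, and no other zero with ordinate in $(0,t_J]$.
Hence
\[
 N_0(T,L)=N(T,L)=\varphi(T)/\pi+O(1)\qquad(2\leq T\leq k^{a_n-\varepsilon}).
\]
Stirling's formula now gives the result.
\end{proof}

\section{Zeros of $\zeta(s,L)$ off the critical line}
It remains to prove Theorems \ref{Thm3} and \ref{Thm4}. In this section $k$ is a
large odd integer and $L=L_k$, so that
\[
 \Theta(z)=\theta(z/k)\theta(z)^{n-2}\theta(kz).
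\]
Both proofs rest on the size of $\Theta(z)$ near $z=2i$.

\begin{Lemma}\label{Lem:cusp}
There is a number $\omega_k$ of modulus $1$ such that, whenever
$\Rep(1/(ku))\geq 1$,
\[
 \Theta(2i+u)=\omega_kk^{-1/2}u^{-n/2}\bigl(1+O(e^{-\pi\Rep(1/(ku))})\bigr).
\]
\end{Lemma}

\begin{proof}
We have $\theta(2i+u)=u^{-1/2}\theta(1/u)$ and
$\theta(k(2i+u))=(ku)^{-1/2}\theta(1/(ku))$. Poisson summation in residue classes
modulo $k$ gives
\[
 \theta\left(\frac{2i+u}{k}\right)
 =(ku)^{-1/2}\sum_{j\in\Z}e^{-\pi j^2/(ku)}
 \sum_{a\bmod k}e\left(\frac{aj-a^2}{k}\right).
\]
Each inner sum has modulus $k^{1/2}$, because $k$ is odd. Multiplying these
formulas proves the lemma.
\end{proof}

We put $G(s)=\zeta(s,L_k)/(2k^s)$. By (\ref{eq:right}) we have
$|G(s)-1|\leq 1/2$ for $\sigma\geq n$.

\begin{proof}[Proof of Theorem \ref{Thm3}]
Put $T=k^{\frac{n+2}{n-2}+\frac\varepsilon2}$ and $U=Tk^{\varepsilon/2}$. Suppose
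that there is no zero with $\sigma>n/4$ and $0<t\leq U$. Fix a small $\delta>0$
and put $\sigma_0=n/4+\delta$. We claim that
\begin{equation}\label{eq:Lindelof}
 \zeta(\sigma_0+it,L_k)\ll k^{\sigma_0+\delta}\qquad(|t|\leq U/2).
\end{equation}

For $n+2\leq t\leq U/2$ we use Littlewood's argument \cite[\S 14.2]{Ti}. The
function $\log G$ is holomorphic in the open disc with centre $n+1+it$ and radius
$r=3n/4+1$. Its real part there is at most $O(\log k)$, by (\ref{eq:poly}). The
Borel--Carath\'eodory theorem gives $\log G\ll\log k$ on the concentric circle of
radius $r-\delta/2$, while $\log G\ll 1$ on the circle of radius $1$. By the
three circles theorem, $\log G=o(\log k)$ on the circle of radius $r-\delta$.
This proves (\ref{eq:Lindelof}) for $|t|\geq n+2$.

For $|t|\leq n+2$ we use (\ref{eq:Riemann}) together with
\[
 \Theta(x)-1\ll\theta(x/k)-1+e^{-\pi x}\qquad(x\geq 1).
\]
This gives $Z(\sigma_0+it)\ll f(\sigma_0)+1\ll k^{\sigma_0}$, and
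(\ref{eq:Lindelof}) follows.

Now let $z=2i+1/T$. Mellin inversion and a shift of the contour give
\[
 \Theta(z)=1+z^{-n/2}+\frac{1}{2\pi i}\int_{\Rep(s)=\sigma_0}Z(s)z^{-s}ds.
\]
On this line $\gamma(s)z^{-s}\ll\tau^{\sigma_0-1/2}e^{-|t|/(3T)}$. The range
$|t|>U/2$ contributes $O(1)$ by (\ref{eq:poly}), so (\ref{eq:Lindelof}) yields
$\Theta(z)\ll k^{\sigma_0+\delta}T^{\sigma_0+1/2}$. On the other hand,
$|\Theta(z)|\asymp k^{-1/2}T^{n/2}$ by Lemma \ref{Lem:cusp}. Hence
\[
 T^{(n-2)/4-\delta}\ll k^{(n+2)/4+2\delta}.
\]
This is false when $\delta$ is small in terms of $n$ and $\varepsilon$, and $k$
is large.
\end{proof}

To prove Theorem \ref{Thm4} we integrate along a ray close to the imaginary axis,
in the spirit of \cite{Si}. Let $n\geq 8$ and $T\geq k^{a_n+\varepsilon}$, and
put
\[
 \psi=\frac\pi2-\frac1T,\qquad\mathcal M=k^{-1/2}T^{n/2-1},\qquad
 H(s)=\mathcal M^{-1}e^{-i\psi s}R(s).
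\]

\begin{Proposition}\label{Prop:H}
There are positive constants $\eta$, $c_2$ and $c_3$, depending only on $n$, such
that for large $k$ the following hold.
\begin{enumerate}
 \item $H(s)\ll 1$ in the strip $|\sigma-n/4|\leq\eta$.
 \item $|H(n/4+it)|\geq c_2$ for some $t$ with $|t-T|\leq c_3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $D(z)=\Theta(z)-\theta(z/k)-z^{-n/2}\theta(1/(kz))$. Then
$D(1/z)=z^{n/2}D(z)$. In $1/2<\sigma<(n-1)/2$, the functions
\[
 \Theta(z)-1-z^{-n/2},\qquad\theta(z/k)-1,\qquad z^{-n/2}(\theta(1/(kz))-1)
\]
have the Mellin transforms $Z(s)$, $f(s)$ and $f(n/2-s)$. So the Mellin transform
of $D$ is $R(s)$. Rotating the path, we obtain
\begin{equation}\label{eq:ray}
 H(s)=\frac{1}{\mathcal M}\int_0^\infty D(re^{i\psi})r^{s-1}dr.
\end{equation}

Let $z=re^{i\psi}$ with $r\geq 1$. The transformation formula gives
$\theta(z/k)\ll T^{1/2}$, and trivially $\theta(kz)\ll 1+(T/(rk))^{1/2}$. The
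last term of $D(z)$ equals $-k^{1/2}z^{(1-n)/2}\theta(kz)$. Hence
\begin{equation}\label{eq:D}
 D(z)\ll\begin{cases}
 T^{1/2}\bigl(1+(T/(rk))^{1/2}\bigr)|\theta(z)|^{n-2}+T^{1/2}&(1\leq r\leq T),\\
 T^{1/2}\bigl(e^{-r/T}+r^{(1-n)/2}\bigr)&(r\geq T).
 \end{cases}
\end{equation}

Let $1\leq A\leq T$ and $Y=T/A$. For $A\leq r\leq 2A$ we have $\Rep(z)\asymp1/Y$.
Changing $Y$ by a bounded factor changes $\mu$ by a bounded factor, so Lemma
\ref{Lem:Weyl} gives $\theta(z)\ll Y^{1/4}\mu^{-1/2}$ with
$\mu=\mu(\Z;Y,r\sin\psi)$. Clearly $\mu\geq Y^{-1/2}$. By Lemma
\ref{Lem:measure},
\[
 \int_A^{2A}|\theta(z)|^{n-2}dr\ll A(T/A)^{n/2-2}.
\]
We insert this into (\ref{eq:D}) and sum over dyadic $A$. Let $0<\eta<1/4$ and
$\sigma\leq n/4+\eta$, so that $\sigma\leq n/2-2+\eta$. We find
\[
 \int_1^\infty|D(re^{i\psi})|r^{\sigma-1}dr\ll\mathcal M+T^{(n-3)/2+\eta}.
\]
This is $O(\mathcal M)$ for small $\eta$, because $k\leq T^{1/a_n}$ and $a_n>1$.
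The symmetry of $D$ takes care of $0<r<1$, and (1) follows.

For (2), let $B$ be a large constant and put
\[
 w(r)=\max\{0,1-10B|\log(r/2)|\}.
\]
Then $w(r)=\int_{\R}K(y)(r/2)^{iy}dy$, where $K\geq 0$ is a Fej\'er kernel of
integral $1$ which depends only on $B$. By (\ref{eq:ray}),
\begin{equation}\label{eq:average}
 \int_{\R}K(y)2^{-iy}H\left(\frac n4+i(T+y)\right)dy
 =\frac{1}{\mathcal M}\int_0^\infty D(re^{i\psi})r^{n/4-1+iT}w(r)dr.
\end{equation}

On the support of $w$ put $\alpha=r\sin\psi$ and $\mu=\mu(\Z;T,\alpha)$. If
$\mu\leq BT^{-1/2}$, there are integers $h,l$ with $1\leq h\leq B$ and
$|\alpha h-l|\leq B/T$. Since $|\alpha-2|\leq 1/(4B)$, this forces $l=2h$, and so
$|r-2|\leq 2B/T$. Thus $\mu>BT^{-1/2}$ in the range $|r-2|>2B/T$. By
(\ref{eq:D}) and Lemmas \ref{Lem:Weyl} and \ref{Lem:measure}, this range
contributes $O(B^{3-n/2})+o(1)$ to (\ref{eq:average}) as $k\to\infty$. Here the
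implied constant is independent of $B$.

In the remaining range write $r=2+x/T$ with $|x|\leq 2B$. Then
$re^{i\psi}=2i+(2+ix)/T+O_B(T^{-2})$. By Lemma \ref{Lem:cusp} this range
contributes
\[
 \omega_k2^{n/4-1+iT}\int_{-2B}^{2B}\frac{e^{ix/2}}{(2+ix)^{n/2}}dx+o(1).
\]
As $B\to\infty$ the integral tends to $2^{2-n/2}\pi/(e\Gamma(n/2))$, which is not
zero. Hence we can fix $B$ so that (\ref{eq:average}) is $\gg 1$ in modulus.
Since $H$ is bounded and $K$ is integrable, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
We may decrease $\eta$ in terms of $\varepsilon$. In the rectangle
$|\sigma-n/4|<\eta$, $|t-T|<c_3+2$, Stirling's formula then gives
\[
 \mathcal M^{-1}e^{-i\psi s}\bigl(f(s)+f(n/2-s)\bigr)
 \ll k^{(n+2)/4+\eta}T^{-(n-2)/4+\eta}=o(1).
\]
By Proposition \ref{Prop:H}, the function $\mathcal M^{-1}e^{-i\psi s}Z(s)$ is
bounded in this rectangle. Its modulus is at least $c_2/2$ at some point $n/4+it$
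with $|t-T|\leq c_3$. The shape of the rectangle does not depend on $k$ or $T$.
By the theorems of Montel and Hurwitz, $Z(s)$ therefore has $O(1)$ zeros on the
segment $[n/4+iT,n/4+i(T+1)]$. This holds for every
$T\geq k^{a_n+\varepsilon}$, and summation gives the first assertion.

For the second assertion we apply the argument principle as in \S 3, writing
$Z(s)=2k^s\gamma(s)G(s)$. Since $|G-1|\leq 1/2$ for $\sigma\geq n$, the bound
(\ref{eq:poly}) and the usual application of Jensen's formula
\cite[\S 9.4]{Ti} give $\arg G(n/4+iT)\ll\log(kT)$. Hence
\[
 N(T,L_k)=\frac T\pi\log\frac{kT}{\pi e}+O(\log(kT)),
\]
and the theorem follows.
\end{proof}

\end{document}
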